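\documentclass[11pt,a4paper]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{notation}{Notation}[section]
\numberwithin{equation}{section}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\textbf{Breakdown of incomplete factorizations for isogeometric
discretizations of high spline degree}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
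We analyze incomplete Cholesky and LU factorizations for the Poisson problem in
Isogeometric Analysis (IgA). Numerical experiments have suggested since 2013 that
these factorizations are robust in the spline degree $p$, but even their existence
has been open. We show that robustness fails. For splines of maximum smoothness on
uniform grids, lexicographic ordering and any regular geometry in two or three
dimensions, the incomplete Cholesky factorization meets a nonpositive pivot once $p$
is large and the grid is fine. This holds for zero fill-in and for every level of
fill $k\le p/9$. Shifting the diagonal or replacing pivots does not restore
robustness: for fixed $k$, the contraction number of a two-grid method with such a
smoother is at least $1-e^{-cp}$. The results are asymptotic in~$p$.
\end{abstract}

\section{Introduction}

We study incomplete factorizations of the stiffness matrices that arise in
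Isogeometric Analysis (IgA), cf.~\cite{HCB}. Our model problem is the following. For
a domain $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, whose boundary is split into parts
$\Gamma_D$ and $\Gamma_N$, and for $f\in L^2(\Omega)$, we seek the weak solution $u$ of
\begin{equation}\label{eq:strong}
 -\Delta u=f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\Gamma_D,\qquad
 \nabla u\cdot\mathbf n=0\ \text{ on }\Gamma_N .
\end{equation}
It is discretized with tensor product B-splines of degree $p$ and smoothness $C^{p-1}$.

The Jacobi and Gauss--Seidel methods deteriorate quickly if $p$ is increased, also
when they are used as smoothers, see~\cite{GKT}. The reason is that the symbol of the
stiffness matrix is exponentially small in $p$ at high frequencies, see~\cite{DGMSS}.
Smoothers that are provably robust in $p$ have been constructed from the structure of
the spline spaces, see~\cite{HT}.

Incomplete factorizations have appeared to achieve this robustness in a purely
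algebraic way. Collier, Dalcin, Pardo and Calo~\cite{CDPC} tested the incomplete LU
factorization with zero fill-in, ILU(0), for the Laplace equation on the unit cube.
They observed iteration counts that do not grow with $p$, described the scalability in
$p$ as perfect, and pointed out that no theory guarantees convergence. The
factorization has since been used for the Stokes system, see~\cite{CC,MST}, where
\cite{MST} names robustness in $p$ as the reason for its frequent use in IgA. Tielen,
M\"oller, G\"oddeke and Vuik~\cite{TMGV} reported multigrid convergence rates that are
independent of the grid size and of $p$ for a threshold variant of ILU.

To our knowledge, the evidence for these claims is only numerical. The classical
existence results assume M-matrices~\cite{MV} or H-matrices~\cite{Man}, and the
smoothing analysis in~\cite{Wit} concerns low order discretizations. It is well known
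that the incomplete Cholesky factorization can break down for some positive definite
matrices. The usual remedies are to replace the bad pivots~\cite{Ker} or to shift the
diagonal~\cite{Man}.

In this paper, we answer the question of robustness in $p$ in the negative. Let
IC($k$) be the incomplete Cholesky factorization with level of fill $k$ in
lexicographic ordering. We prove that, for every regular geometry and all large $p$,
IC($k$) breaks down on all sufficiently fine grids, even if $k$ grows like $p/9$
(Theorem~\ref{thm:breakdown}). The corresponding ILU($k$) preconditioner does not
exist or is indefinite, and the ILU($k$) iteration diverges for every damping
parameter. The setting includes the model problem of~\cite{CDPC}.

We also show that, for fixed $k$, the two remedies do not give a robust smoother.
Whatever the shift, the replaced pivots and the damping, the two-grid method needs a
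number of iterations that is exponential in $p$ (Theorem~\ref{thm:twogrid}).

The breakdown happens already on the second grid line, which we analyze by means of
symbols. Up to powers of $p$, the symbol of the stiffness matrix has the size
$(2/\pi)^{2p}$ at the highest frequency. For $k=0$, the first discarded entries of the
factor have at least the size $(2/\pi)^p$. When the next pivot block is formed, they
meet retained entries of the size $(e/\pi)^p$. Since the band is cut off sharply, the
resulting error oscillates, and it exceeds the symbol by a factor $(e/2)^p$. The main
work is to exclude cancellation. We do this by writing the entries as sums of residues
that all have the same sign.

The paper has four further sections. Section~\ref{sec:model} describes the
discretization and its symbols. Section~\ref{sec:ic} recalls the factorization and
gives a sufficient condition for its breakdown. The estimates needed to verify this
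condition are derived in Section~\ref{sec:estimates}. The main results and their
limitations are presented in Section~\ref{sec:main}.

\section{Model problem and its discretization}\label{sec:model}

\subsection{The Poisson model problem}

Let $\widehat\Omega=(0,1)^d$ and $\Omega=\mathbf G(\widehat\Omega)$, where
$\mathbf G$ is a $C^1$-diffeomorphism between the closures. We assume that $\Gamma_D$
is the image of a union of faces of $\widehat\Omega$ which includes the faces
$x_\ell=0$ for $\ell=2,\dots,d$. On $\widehat\Omega$, the bilinear form
of~\eqref{eq:strong} is
\begin{equation}\label{eq:form}
 \int_{\widehat\Omega}\nabla v^T\,\mathbf C\,\nabla u\,\mathrm dx,\qquad
 \mathbf C=|\det\nabla\mathbf G|\,(\nabla\mathbf G)^{-1}(\nabla\mathbf G)^{-T}.
\end{equation}
We only use that $\mathbf C$ is continuous, symmetric and positive definite on the
closure of $\widehat\Omega$. So, variable diffusion coefficients are covered as well.

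\subsection{Discretization}

In each direction, we take the B-splines of degree $p$ for the open knot vector with
$n$ equal spans and simple interior knots, and we remove those that violate the
Dirichlet conditions, cf.~\cite{dB}. The tensor product basis is ordered
lexicographically, with the index for $x_1$ running fastest. Let $\cA$ be the
stiffness matrix of~\eqref{eq:form}.

A \emph{line} consists of all basis functions that share their factor in
$(x_2,\dots,x_d)$. The lines partition $\cA$ into blocks $A_{JJ'}$ of bandwidth $p$.
The first two lines are denoted by $1$ and $2$. We say that line $J$ is a
\emph{neighbor} of line~1 if $J\ne1$ and their supports overlap. The number of
neighbors does not depend on $n$ if $n$ is large.

Let $x^0=(1/2,0,\dots,0)$. We use the coordinates $y=n(x-x^0)$, in which the grid size
is one, and we multiply $\cA$ by $n^{d-2}/\mathbf C_{11}(x^0)$. So, we can assume
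$\mathbf C_{11}(x^0)=1$. We may also multiply basis functions by positive numbers.
None of this affects the signs of the pivots or the iterative methods.

\begin{notation}
The generic constants $c,C>0$ depend only on $d$ and $\mathbf C(x^0)$, and so do the
constants in $O(\cdot)$. The term $o(\cdot)$ refers to $p\to\infty$. Constants $C_p$
may also depend on $p$, $k$ and $\mathbf C$, but not on $n$. Limits $n\to\infty$ are
taken for fixed $p$ and~$k$.
\end{notation}

\subsection{The symbols of the first two lines}

Consider matrices $T$, one for each $n$, that are indexed like a line. Let
$i_n=\lfloor n/2\rfloor$. We say that $T$ \emph{has the symbol}
$t(z)=\sum_mt_mz^m$ if
\[
 T_{i_n+i,\,i_n+j}\to t_{i-j}\quad\text{as }n\to\infty,\quad\text{for all }i,j\in\mathbb Z.
\]
Then $T^T$ has the symbol $t^*(z):=t(1/z)$. We call $T$ banded if its bandwidth is
bounded in $n$. Symbols multiply if one of the two factors is banded. For real
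$\theta$, let $\ul v$ have the entries $N^{-1/2}e^{-\ii j\theta}$ at the positions
$i_n+j$, $0\le j<N$, and zeros elsewhere. If $T$ is banded, then
\begin{equation}\label{eq:packet}
 \lim_{N\to\infty}\lim_{n\to\infty}\ul v^H\,T\,\ul v=t(e^{\ii\theta}).
\end{equation}

Throughout, we write $z=e^{\ii\theta}$ and
\[
 r:=2p+2,\qquad E(\theta):=\Big(\frac{2\sin(\theta/2)}{\theta}\Big)^r,\qquad
 \mu:=E(\pi)=(2/\pi)^r .
\]
For a polynomial $P$ of degree at most two, we define
\begin{equation}\label{eq:bracket}
 [P](z):=E(\theta)\sum_{j\in\mathbb Z}P(\theta+2\pi j)
 \Big(\frac{\theta}{\theta+2\pi j}\Big)^r .
\end{equation}
Let $\phi_j$ be the integer shifts of the cardinal B-spline of degree $p$. By the
Poisson summation formula, the Toeplitz matrices with the entries $(\phi_j,\phi_i)$,
$(\phi_j',\phi_i')$ and $(\phi_j',\phi_i)$ have the symbols $[1]$, $[\theta^2]$ and, up
to the sign, $[\ii\theta]$, cf.~\cite{Sch,DGMSS}. Here, $(\cdot,\cdot)$ is the $L^2$
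inner product. These symbols are Laurent polynomials of degree $p$ with real
coefficients, and~\eqref{eq:bracket} extends analytically to complex~$\theta$.

\begin{lemma}\label{lem:symbols}
Let $p\ge2$. The spectrum of $A_{11}$ lies in $[C_p^{-1},C_p]$, and $A_{J1}$ has a
symbol for each neighbor $J$. After a scaling of the first two lines, $A_{11}$,
$A_{21}$ and $A_{22}$ have the symbols
\[
 a,\qquad \rho a+q,\qquad \rho^2a+\rho(q+q^*)+\tilde a,
\]
where $a=[\lambda+\theta^2]$, $\tilde a=[\tilde\lambda+\theta^2]$ and
$q=[\delta+\ii\epsilon\theta]$ with real numbers $\rho,\lambda,\tilde\lambda,\delta,
\epsilon$. As $p\to\infty$, $\rho$ is bounded, $\lambda/p^2$ and $\tilde\lambda/p^2$
have positive limits, and $\delta/p^2$ has a nonzero limit. Either $\epsilon=0$ for
all $p$, or $\epsilon/p$ has a nonzero limit.
\end{lemma}

\begin{proof}
The entries of $A_{11}$ are bounded in $n$. The energy of a function
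$v(y_1)b(y_2,\dots,y_d)$ is at least $C_p^{-1}\|v\|^2\|\nabla b\|^2$. So, the $L^2$
stability of the B-spline basis gives the spectral bounds. The supports of the basis
functions with indices $i_n+i$ on line 1 and its neighbors shrink to $x^0$. Hence the
symbols exist, and they are those for the constant coefficient $\mathbf C(x^0)$.

Put $t=py_2$ and $u_j(t)=(1-t/(jp))_+^p$. The splines supported in $0\le y_2\le3$ are
spanned by $u_1,u_2,u_3$. Let $U_1=u_2-u_1$ and $U_2=u_3-u_2$. The first two retained
B-splines have a simple and a double zero at $0$, and the first one is supported in
$0\le y_2\le2$. So, they are multiples of $U_1$ and $U_1-3U_2$. As $p\to\infty$, $u_j$
converges to $e^{-t/j}$ in $H^1(0,\infty)$. For the limits, we compute
\begin{gather*}
 (U_1,U_1)=\tfrac16,\qquad (U_1',U_1')=\tfrac1{12},\qquad (U_1',U_1)=0,\\
 (U_1,U_2)=\tfrac7{60},\qquad (U_1',U_2')=\tfrac1{30},\qquad (U_1',U_2)=-\tfrac1{60}.
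\end{gather*}
Thus $W=U_2-\frac7{10}U_1$ is orthogonal to $U_1$, with $(U_1',W')=-\frac1{40}$ and
$(U_1',W)=-\frac1{60}$.

Let $\psi_1,\psi_2$ be obtained by orthonormalizing the two B-splines as functions of
$y_2$, and scale the B-splines to $\psi_1$ and $\psi_2+\rho\psi_1$. By the above,
$\rho$ converges, and $\|\psi_i'\|^2/p^2$, $(\psi_1',\psi_2')/p^2$ and
$(\psi_1',\psi_2)/p$ have nonzero limits. If $d=3$, both lines have the additional
factor $\psi_1(y_3)$. Using $(\psi_i',\psi_i)=0$ and $(\psi_1,\psi_2)=0$, we obtain the
stated symbols with
\begin{align*}
 \lambda&=\mathbf C_{22}\|\psi_1'\|^2+\mathbf C_{33}\|\psi_1'\|^2,&
 \delta&=\mathbf C_{22}(\psi_1',\psi_2'),\\
 \tilde\lambda&=\mathbf C_{22}\|\psi_2'\|^2+\mathbf C_{33}\|\psi_1'\|^2,&
 \epsilon&=\pm2\mathbf C_{12}(\psi_1',\psi_2).
\end{align*}
Here, $\mathbf C$ is evaluated at $x^0$, and the terms with $\mathbf C_{33}$ are absent
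if $d=2$.
\end{proof}

\section{The incomplete factorization}\label{sec:ic}

\subsection{The factorization framework}

Call two basis functions adjacent if their supports overlap in an open set. The
pattern with \emph{level of fill} $k\ge0$ consists of the diagonal and of all pairs
$(i,j)$ that are joined by a path with at most $k+1$ edges whose inner vertices precede
both $i$ and $j$. This is equivalent to the usual sum rule for levels, see~\cite{HP}.

The factorization IC($k$) computes a lower triangular matrix $\cL$ with positive
diagonal that vanishes outside of the pattern and satisfies
$(\cL\cL^T)_{ij}=\cA_{ij}$ on the pattern. These equations determine $\cL$ column by
column as long as the pivots $\cA_{jj}-\sum_{i<j}\cL_{ji}^2$ are positive. Otherwise,
we say that IC($k$) \emph{breaks down}. The blocks of $\cL$ are denoted by $L_{JJ'}$.
We set
\[
 w:=(k+1)p .
\]
The operator $\Pi_w$ removes from a matrix the entries with $|i-j|>w$, and from a
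symbol the powers $z^m$ with $|m|>w$.

\begin{lemma}\label{lem:lines}
Apply IC($k$) to $\cA+\tau\diag\cA$ with $\tau\ge0$. Then $L_{11}$ is the Cholesky
factor of $A_{11}+\tau\diag A_{11}$, and $L_{J1}=\Pi_w(A_{J1}L_{11}^{-T})$ for
$J\neq1$. If $\tau=0$ and all pivots of the second line are positive, then
\[
 S:=A_{22}-\Pi_w(L_{21}L_{21}^T)
\]
is positive definite.
\end{lemma}

\begin{proof}
An edge changes the index within a line by at most $p$. So, the pattern is given by
$|i-j|\le p$ in the block $(1,1)$, by $-p\le j-i\le w$ in the blocks $(J,1)$ of the
neighbors, and by $|i-j|\le w$ in the block $(2,2)$. The other blocks $(J,1)$ are
empty. The Cholesky factor of a band matrix has the same bandwidth, which gives the
statement on $L_{11}$.

The entries of $A_{J1}L_{11}^{-T}$ vanish for $j-i<-p$. The remaining entries of row
$i$ are found by forward substitution for $j=i-p,i-p+1,\dots$. The equations for
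$L_{J1}$ are the same, but they stop at $j=i+w$. Finally, $L_{22}L_{22}^T$ has the
bandwidth $w$, so the equations for the block $(2,2)$ read $L_{22}L_{22}^T=S$.
\end{proof}

For $s\ge0$, let $a_s:=a+s$ and $q_s:=q-\rho s$. Since $a_s>0$ on the unit circle,
the Fej\'er--Riesz theorem gives a unique real polynomial $l$ of degree at most $p$
with
\[
 l\,l^*=a_s,\qquad l(0)>0,\qquad l(z)\ne0\ \text{ for }|z|\le1 .
\]
On the unit circle, we expand
\begin{equation}\label{eq:X}
 X:=\frac{q_s}{l^*}=\frac{l\,q_s}{a_s}=\sum_{j\le p}X_jz^j,\qquad
 \xi_j:=X_{-j},\qquad g(z):=\sum_{j>w}\xi_jz^{-j}.
\end{equation}
The next lemma shows that $g$ describes the discarded fill. The convergence of
Cholesky factors to spectral factors is classical, cf.~\cite{GMRS}. We include a proof
for our setting, based on the polynomial approximation argument of~\cite{DMS}.

\begin{lemma}\label{lem:limit}
Let the shifts $\tau$ converge as $n\to\infty$, and let $s$ be their limit times the
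constant coefficient of $a$. Then $L_{11}$ has the symbol $l$, $L_{J1}$ has a symbol
for each neighbor $J$, and $L_{21}$ has the symbol $\rho l+X-g$.
\end{lemma}

\begin{proof}
The matrix $H=A_{11}+\tau\diag A_{11}$ has the symbol $a_s$, and its spectrum lies in a
compact interval $I\subset(0,\infty)$ that does not depend on $n$. Let $H_j$ be its
leading $j\times j$ block and $\ul u=H_j^{-1}\ul e_j$. The $j$-th column of
$L_{11}^{-T}$ is $\ul u/\sqrt{u_j}$, extended by zeros.

Let $H_\infty$ be the Toeplitz operator with the symbol $a_s$ on
$\ell^2(\{\dots,-1,0\})$. The spectra of $H_j$ and $H_\infty$ lie in $I$. Keep $j-i_n$
fixed. For each polynomial $P$, the entry of $P(H_j)\ul e_j$ at the position $j-m$
converges to the entry of $P(H_\infty)\ul e_0$ at the position $-m$. Since $1/x$ is a
uniform limit of polynomials on $I$, the same holds for the inverses. From
$a_s/l^*=l$, we see that $H_\infty^{-1}\ul e_0$ is the coefficient sequence of
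$1/(l(0)l^*)$. In particular, $u_j\to l(0)^{-2}$.

So, $L_{11}^{-T}$ has the symbol $1/l^*$, and $L_{11}=HL_{11}^{-T}$ has the symbol $l$.
The other statements follow from Lemmas~\ref{lem:symbols} and~\ref{lem:lines} and
$(\rho a+q)/l^*=\rho l+X$.
\end{proof}

\subsection{Abstract breakdown criterion}

\begin{theorem}\label{thm:criterion}
Let $s=0$, and let $\chi_m$ be the Fourier coefficients of $XX^*$. Put
$\varphi=2\pi/(2w+1)$ and $\hat z=e^{\ii(\pi-\varphi)}$. Assume that, for one choice of
the sign, the sequence $\gamma_j=\pm(-1)^j\xi_j$, $j\ge1$, is nonnegative and
nonincreasing, and that
\begin{equation}\label{eq:criterion}
 \gamma_{w+1}(\gamma_1-\gamma_2)>\tilde a(\hat z)+2\sum_{m>w}|\chi_m| .
\end{equation}
Then IC($k$) breaks down on the second line for all sufficiently large $n$.
\end{theorem}

\begin{proof}
Let $Y=X-g$. The function $gl^*$ only contains powers below $z^{-w}$, so
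$\Pi_w(Yl^*)=q$. Hence
\[
 \Pi_w\big((\rho l+Y)(\rho l+Y)^*\big)=\rho^2a+\rho(q+q^*)+\Pi_w(YY^*).
\]
By Lemmas~\ref{lem:symbols} and~\ref{lem:limit}, $S$ has the symbol
$\sigma=\tilde a-\Pi_w(YY^*)$. For $0\le m\le w$, the coefficient of $z^{\pm m}$ in
$YY^*$ is
\[
 \sum_{j\ge-w}X_jX_{j+m}=\chi_m-\sum_{j>w}\xi_j\xi_{j-m}=\chi_m-(-1)^mD_m,
 \qquad D_m:=\sum_{j>w}\gamma_j\gamma_{j-m}.
\]
Since $XX^*\ge0$ on the unit circle, we obtain
\[
 \sigma(\hat z)\le\tilde a(\hat z)+2\sum_{m>w}|\chi_m|+\Delta,\qquad
 \Delta:=D_0+2\sum_{m=1}^wD_m\cos(m\varphi).
\]
Let $K_m=\sin((m+\frac12)\varphi)/\sin(\varphi/2)$. Then $K_0=1$ and
$K_m-K_{m-1}=2\cos(m\varphi)$. By the choice of $\varphi$, we have $K_w=0$ and
$K_m\ge1$ for $0\le m<w$. The numbers $D_m$ are nondecreasing in $m$. Summation by
parts gives
\[
 \Delta=-\sum_{m=0}^{w-1}(D_{m+1}-D_m)K_m\le-(D_w-D_0)
 =-\sum_{j>w}\gamma_j(\gamma_{j-w}-\gamma_j)\le-\gamma_{w+1}(\gamma_1-\gamma_2).
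\]
So, \eqref{eq:criterion} implies $\sigma(\hat z)<0$. By~\eqref{eq:packet}, $S$ is not
positive definite for large $n$, and Lemma~\ref{lem:lines} gives the claim.
\end{proof}

\section{Estimates for the symbols}\label{sec:estimates}

In this section, $p$ is sufficiently large. In particular, $cp^2\le\lambda\le Cp^2$
and $\lambda\ge1$.

\subsection{Estimates for the spectral factor}

For real $|\theta|\le\pi$, formula~\eqref{eq:bracket} and Lemma~\ref{lem:symbols} give
\begin{equation}\label{eq:real}
 E(\theta)\le a(z),\qquad a(z)+\tilde a(z)+|q(z)|\le Cp^2E(\theta).
\end{equation}
On $[0,\pi]$, the function $\log(2\sin(\theta/2)/\theta)$ is concave, decreasing and
Lipschitz continuous. Therefore,
\begin{equation}\label{eq:Ereal}
 \mu\,e^{cp(\pi-|\theta|)}\le E(\theta)\le\mu\,e^{Cp(\pi-|\theta|)}
 \qquad\text{for }|\theta|\le\pi .
\end{equation}

\begin{lemma}\label{lem:factor}
There are constants $c_1,C_1>0$ such that the following holds for all $s\ge0$.
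\begin{enumerate}[(a)]
\item $l(z)\ge\mu^{1/2}$ for $z\in[-1,1]$, and $l(0)\ge\mu^{1/2}(e/2)^{p+1}$.
\item $l(0)/4\le|l(z)|\le3l(0)$ for $|z|\le1/p$.
\item $l(-e^{-t})\ge\mu^{1/2}\exp(c_1pt\log(1/t))$ for $0<t\le1/2$.
\item If $s\le\mu e^{\alpha p}$ with $\alpha\ge0$, $\im\theta\ge0$ and
$|\theta-\pi|\le\eta\le1/4$, then
\[
 |l(z)|\le Cp\,\mu^{1/2}\exp\big(\alpha p/2+C_1p\eta\log(1/\eta)\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The polynomial $l$ is positive on $[-1,1]$. In the unit disk, $\log|l|$ is the Poisson
integral of $\frac12\log a_s$, and $a_s\ge E\ge\mu$ on the circle. The mean value of
$\log E$ is $r(1-\log\pi)$. This shows (a). For (b), note that $l(z)/l(0)$ is a product
of at most $p$ factors $1-bz$ with $|b|<1$.

For $0<t\le1/2$, the Poisson kernel for the point $-e^{-t}$ is comparable to
$t/(t^2+v^2)$, where $v$ is the angular distance to $-1$. So, the Poisson integral of
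$v$ at this point is comparable to $t\log(1/t)$. Since $v$ is Lipschitz continuous,
its Poisson integral is at most $C\eta\log(1/\eta)$ at the points considered in (d).
Now (c) and (d) follow from~\eqref{eq:real} and~\eqref{eq:Ereal}.
\end{proof}

\subsection{Zeros and residues}

We write $\theta=\vartheta+\ii t$, so that $|z|=e^{-t}$. We locate the zeros of $a_s$
by keeping the two dominant terms in~\eqref{eq:bracket}. For the Euler--Frobenius
polynomials, that is, for $[1]$, this technique is classical, cf.~\cite{Sob}. The
points
\[
 \pi+\ii t_m^0,\qquad t_m^0:=\pi\tan\frac{(2m-1)\pi}{2r},\qquad 1\le m\le r/2,
\]
are called \emph{nodes}. In the range $t\le11\log p$, consecutive nodes have a distance
between $4/p$ and $Cp^{-1}\log^2p$. We fix $T\in[9\log p,10\log p]$ such that
$\pi+\ii T$ is the midpoint of two consecutive nodes. We consider two cases.
\begin{itemize}
\item \emph{Without shift.} Here, $s=0$ and $\eta'=0$.
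\item \emph{With shift.} Here, $\eta\in(0,1/8)$ is fixed, $\eta'\in[\eta,2\eta]$ is
such that $\pi+\ii\eta'$ is the midpoint of two consecutive nodes, and
$0\le s\le\mu e^{\alpha p}$ with a fixed $\alpha>0$.
\end{itemize}
In both cases, let
$R:=\{\theta:\ 0\le\vartheta\le2\pi,\ 0\le t\le T,\ |\theta-\pi|\ge\eta'\}$.

\begin{lemma}\label{lem:zeros}
In the case with shift, let $\alpha$ be sufficiently small, depending on $\eta$. Then
the following holds for large $p$, uniformly in $s$.
\begin{enumerate}[(a)]
\item The zeros of $a_s$ with $\theta\in R$ are simple and real. There is exactly one
for each node in $R$, and it has the form $z_m=-e^{-t_m}$ with $t_m=t_m^0+o(1/p)$.
\item The residues $\beta_m$ of $q_s(z)/(z\,a_s(z))$ at these zeros are real, have a
common sign, and satisfy $p^{-5}\le|\beta_m|\le1$.
\item $|q_s/a_s|\le p$ for $t=T$ and, in the case with shift, on the half circle
$|\theta-\pi|=\eta'$.
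\end{enumerate}
\end{lemma}

\begin{proof}
The reflection $\theta\mapsto2\pi-\bar\theta$ corresponds to $z\mapsto\bar z$. Since
all symbols have real coefficients, it suffices to consider $\vartheta\le\pi$ and small
disks around the nodes. Let
\[
 \zeta=\log\frac{\theta}{2\pi-\theta},\qquad
 V=e^{r\zeta}=\Big(\frac{\theta}{\theta-2\pi}\Big)^r,\qquad
 \frac{\mathrm d\theta}{\mathrm d\zeta}=\frac{\theta(2\pi-\theta)}{2\pi}=O(\log^2p).
\]
Then $\vartheta\le\pi$ corresponds to $\re\zeta\le0$, the reflection corresponds to
$\zeta\mapsto-\bar\zeta$, and the nodes correspond to the solutions
$\zeta_m=(2m-1)\pi\ii/r$ of $V=-1$. Let $R'$ be the union of
$R\cap\{\vartheta\le\pi\}$ and of the disks $|\zeta-\zeta_m|\le1/r$ for the nodes in
$R$. On $R'$, we have $|V|\le e$.

\emph{Step 1: expansion.} For $\theta\in R'$ and $j\notin\{0,-1\}$, we have
$|\theta+2\pi j|^2\ge|\theta|^2+cj^2$ and $|\theta|\le C\log p$. So, the corresponding
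terms of the sums~\eqref{eq:bracket} for $a$ and $q$ add up to at most
\[
 Cp^3\sum_{j\ge1}j^2\big(1+cj^2/\log^2p\big)^{-p-1}\le e^{-\sqrt p}.
\]
For $0\le\vartheta\le\pi$ and $t\ge0$, we have
\[
 |2\sin(\theta/2)|^2=4\sin^2(\vartheta/2)+4\sinh^2(t/2)\ge\frac4{\pi^2}\vartheta^2+t^2 .
\]
In this half strip, $|2\sin(\theta/2)/\theta|$ therefore exceeds $2/\pi$ except at
$\theta=\pi$, and it tends to infinity with $t$. In the case with shift, this gives
$|E|\ge\mu e^{2\alpha p}$ on $R'$ if $\alpha$ is small enough, so
$s\le e^{-\alpha p}|E|$. Let $P=\lambda+\theta^2$ and $Q=\delta+\ii\epsilon\theta$, and
let $P_-$ and $Q_-$ be their values at $\theta-2\pi$. In both cases, we obtain on $R'$
\begin{equation}\label{eq:expansion}
 a_s=E\,\big(P+P_-V+O(e^{-\sqrt p})\big),\qquad
 q_s=E\,\big(Q+Q_-V+O(e^{-\sqrt p})\big).
\end{equation}
Since $|P|\ge cp^2$ and $P_-/P=1+O(1/p)$, this implies
\begin{equation}\label{eq:F}
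 F:=\frac{a_s}{EP}=1+V+O(1/p),\qquad |q_s|\le Cp^2|E| .
\end{equation}

\emph{Step 2: zeros.} Outside of the disks $|\zeta-\zeta_m|<p^{-3/2}$, we have
$|1+V|\ge cp^{-1/2}$. There, \eqref{eq:F} shows $a_s\ne0$ and $|q_s/a_s|\le Cp^{1/2}$.
In the variable $\theta$, these disks have the size $o(1/p)$, while the curves in (c)
have a distance of at least $2/p$ from the nodes. This shows (c). By Rouch\'e's
theorem, the disk of each node in $R$ contains exactly one zero, counted with
multiplicity. By the reflection symmetry, it satisfies $\vartheta=\pi$. This shows (a).

\emph{Step 3: residues.} Let $\theta=\pi+\ii t$ be such a zero. Cauchy's estimate on
the disk of radius $1/r$, applied to the remainder in~\eqref{eq:F}, gives
$\mathrm dF/\mathrm d\zeta=-(1+o(1))\,r$. Thus
\[
 \mathrm dF/\mathrm d\theta=-(1+o(1))\,2\pi r/|\theta|^2 .
\]
Since $\theta-2\pi=-\bar\theta$, we have $P_-=\overline P$ and $Q_-=\overline Q$. From
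$a_s=0$ and~\eqref{eq:expansion}, we get
$V=-P/\overline P+O(p^{-2}e^{-\sqrt p})$, and therefore
\[
 \frac{q_s}{EP}=2\ii\im\frac QP+O(e^{-\sqrt p}),\qquad
 \im\frac QP=\pi\,\frac{\epsilon(\lambda+\pi^2+t^2)-2t\delta}{|P|^2}.
\]
We have $c/p\le t\le10\log p$. By Lemma~\ref{lem:symbols}, either $\epsilon=0$ or the
term with $\epsilon$ dominates the numerator. In both situations, $\im(Q/P)$ has the
same sign at all zeros, and $cp^{-3}\le|\im(Q/P)|\le C$. With
$\mathrm dz/z=\ii\,\mathrm d\theta$, we obtain
\[
 \beta_m=(1+o(1))\,\frac{|\theta|^2}{\pi r}\,\im\frac QP .
\]
The residue is real since $z_m$ and the coefficients are real. This shows (b).
\end{proof}

\subsection{Estimates for the discarded fill}

First, we verify the assumptions of Theorem~\ref{thm:criterion}.

\begin{lemma}\label{lem:fill}
Let $s=0$ and let $p$ be large. For one choice of the sign, the sequence
$\gamma_j=\pm(-1)^j\xi_j$, $j\ge1$, is positive and decreasing. For all $w\ge p$,
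\[
 \gamma_{w+1}(\gamma_1-\gamma_2)\ge\frac{\mu}{16\,p^{12}}\Big(\frac e2\Big)^{p+1}
 e^{-(w+1)t_1}\qquad\text{and}\qquad \sum_{m>w}|\chi_m|\le Cp^4\mu,
\]
where $t_1=(1+o(1))\,\pi^2/(4p)$.
\end{lemma}

\begin{proof}
The formula for $t_1$ follows from Lemma~\ref{lem:zeros}(a). We have
$\xi_j=\frac1{2\pi\ii}\oint_{|z|=1}X(z)z^{j-1}\,\mathrm dz$. We move the contour to
$|z|=e^{-T}\le p^{-9}$. Using~\eqref{eq:X} and Lemmas~\ref{lem:factor}(b)
and~\ref{lem:zeros}, and choosing the common sign of the $\beta_m$, we get
\[
 \gamma_j=\sum_m|\beta_m|\,l(z_m)\,|z_m|^j+e_j,\qquad |e_j|\le3\,l(0)\,p^{1-9j}.
\]
All terms of the sum are positive and decreasing in $j$. One of the zeros satisfies
$p^{-2}\le|z_m|\le p^{-1}$. Let $\gamma_j^\circ$ be its term. Then
\[
 \gamma_j^\circ\ge\tfrac14\,l(0)\,p^{-5-2j},\qquad
 \gamma_{j+1}^\circ\le\gamma_j^\circ/p,\qquad |e_j|\le12\,\gamma_j^\circ/p
 \qquad\text{for }j\ge1 .
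\]
So, $\gamma_j$ is at least half of the sum, and
$\gamma_j-\gamma_{j+1}\ge\gamma_j^\circ/2$. By Lemma~\ref{lem:factor}(a),
\[
 \gamma_{w+1}\ge\tfrac12\,p^{-5}\mu^{1/2}e^{-(w+1)t_1},\qquad
 \gamma_1-\gamma_2\ge\tfrac18\,p^{-7}\mu^{1/2}(e/2)^{p+1},
\]
which shows the first estimate.

For the second one, we move the contour in
$\chi_m=\frac1{2\pi\ii}\oint_{|z|=1}q^*\,(q/a)\,z^{m-1}\,\mathrm dz$ in the same way.
The function $q^*=[\delta-\ii\epsilon\theta]$ satisfies the bound for $q_s$
in~\eqref{eq:F}. At the zeros and on the inner circle, we have $|\theta|\ge\pi$ and thus
\[
 |z|^{p+1}|E(\theta)|=\big(|1-z|/|\theta|\big)^r\le\mu .
\]
So, $|z^{p+1}q^*(z)|\le Cp^2\mu$ at these points. Since there are at most $p$ zeros in
the unit disk, $|\chi_m|\le Cp^3\mu\,e^{-t_1(m-p-1)}$ for $m\ge p+1$. Summation over
$m$ gives the claim.
\end{proof}

Next, we show that the discarded fill is large at the highest frequency, also in the
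presence of a small shift.

\begin{lemma}\label{lem:shift}
Let $k\ge0$ be fixed. There is an $\alpha\in(0,1/2)$ such that
$|g(-1)|\ge\mu^{1/2}e^{\alpha p}$ for all large $p$ and all
$0\le s\le\mu e^{\alpha p}$.
\end{lemma}

\begin{proof}
Choose $t_0\in(0,1/4)$ with $c_1\log(1/(2t_0))\ge k+3$. Then choose $\eta<t_0/2$ with
$2C_1\eta\log(1/(2\eta))\le t_0/4$, and $\alpha\le t_0/4$ so small that
Lemma~\ref{lem:zeros} applies.

Consider the strip $|\vartheta-\pi|\le2\eta$, $0\le t\le c_0/p$. By symmetry, let
$\vartheta\le\pi$. The functions $E$ and $EV=E(2\pi-\theta)$ are positive for $t=0$,
and their logarithmic derivatives are $O(p)$. So, their arguments are at most $\pi/4$
in modulus if $c_0$ is a small constant. Now~\eqref{eq:F} for the case without shift
gives $\re a\ge cp^2|E|$. Hence $|a_s|\ge cp^2|E|+s$, and $|q_s/a_s|\le C$ in this
strip.

Let $\mathcal H=\{\theta:\ |\theta-\pi|<\eta',\ t>c_0/p\}$. We move the contour for
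$\xi_j$ to the curve $\Gamma$ that consists of the circle $|z|=e^{-T}$ and of the image
of $\partial\mathcal H$. This crosses exactly the zeros from Lemma~\ref{lem:zeros}.
Summation of the geometric series over $j>w$ gives
\[
 (-1)^{w+1}g(-1)=\sum_m\beta_m\,l(z_m)\,\frac{z_m^{w+1}}{1+z_m}
 +\frac1{2\pi\ii}\int_\Gamma\frac{X(z)\,z^w}{1+z}\,\mathrm dz .
\]
All terms of the sum have the same sign. One of the zeros satisfies
$t_0\le t_m\le2t_0$. By Lemma~\ref{lem:factor}(c), the modulus of its term is at least
\[
 p^{-5}\mu^{1/2}\exp\big((k+3)pt_m-(w+1)t_m\big)\ge p^{-5}\mu^{1/2}e^{pt_0}.
\]
On the image of $\partial\mathcal H$, we have $|q_s/a_s|\le p$ and $|1+z|\ge c/p$, and
Lemma~\ref{lem:factor}(d) gives $|l|\le Cp\,\mu^{1/2}e^{3pt_0/8}$. On the circle
$|z|=e^{-T}$, we have $|X|\le3p\,l(0)\le Cp^2$ and $|z|^w\le p^{-9p}$. So, the integral
is bounded by $Cp^3\mu^{1/2}e^{3pt_0/8}$. For large $p$, we obtain
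$|g(-1)|\ge\mu^{1/2}e^{pt_0/2}$.
\end{proof}

\section{The breakdown and the overall convergence results}\label{sec:main}

\subsection{The plain factorization}

\begin{theorem}\label{thm:breakdown}
Consider the discretization from Section~\ref{sec:model}, and let
\[
 0\le\kappa<\frac{4(1-\log2)}{\pi^2}=0.1243\ldots
\]
There is a $p_0$, depending only on $\kappa$, $d$ and $\mathbf C(x^0)$, with the
following property. If $p\ge p_0$ and $0\le k\le\kappa p$, then IC($k$) breaks down on
the second line for all sufficiently large $n$.
\end{theorem}

\begin{proof}
We apply Theorem~\ref{thm:criterion}. Since $p\varphi\le\pi$, the
estimates~\eqref{eq:real} and~\eqref{eq:Ereal} give $\tilde a(\hat z)\le Cp^2\mu$. By
Lemma~\ref{lem:fill}, the sequence $\gamma_j$ has the required monotonicity, and the
right-hand side of~\eqref{eq:criterion} is at most $Cp^4\mu$. Since
$w+1\le(\kappa p+2)p$, the left-hand side is at least
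\[
 \mu\exp\Big(\big(1-\log2-\kappa\pi^2/4-o(1)\big)\,p\Big).
\]
So, \eqref{eq:criterion} holds for large $p$.
\end{proof}

The factorization ILU($k$) uses the same pattern, but no square roots. It can
therefore be continued after a negative pivot.

\begin{corollary}\label{cor:ilu}
In the situation of Theorem~\ref{thm:breakdown}, either ILU($k$) meets a zero pivot, or
the resulting preconditioner $\cB$ is indefinite. In the latter case, the spectral
radius of $I-\omega\cB^{-1}\cA$ exceeds one for every $\omega>0$.
\end{corollary}

\begin{proof}
For a symmetric matrix and a symmetric pattern, ILU($k$) yields
$\cB=\tilde\cL D\tilde\cL^T$, where $\tilde\cL$ is unit lower triangular and $D$
contains the pivots. They agree with the pivots of IC($k$) up to and including the
first nonpositive one. If none vanishes, $\cB$ is indefinite. The matrix $\cB^{-1}\cA$
is similar to $\cA^{1/2}\cB^{-1}\cA^{1/2}$, so it has a negative eigenvalue.
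\end{proof}

\subsection{Shifted and repaired factorizations as smoothers}

We call a nonsingular lower triangular matrix $\cL$ a \emph{repaired factor} with the
shift $\tau\ge0$ if its columns that belong to the first line are those of IC($k$),
applied to $\cA+\tau\diag\cA$. All other columns are arbitrary. This covers the shifted
factorization of~\cite{Man} and any replacement of nonpositive pivots as
in~\cite{Ker}, since the pivots of the first line are always positive.

Let $n$ be even. Let $\cP$ be the $\cA$-orthogonal projector onto the coefficient
vectors of the splines of degree $p$ on the grid with $n/2$ spans. With
$\cB=\cL\cL^T$ and $\cS=I-\omega\cB^{-1}\cA$, the two-grid method with $\nu$ pre- and
post-smoothing steps has the iteration matrix $\cS^\nu(I-\cP)\cS^\nu$. By $\|\cdot\|_\cA$,
we denote the energy norm.

\begin{theorem}\label{thm:twogrid}
Let $k\ge0$ be fixed. There are $\alpha>0$ and $p_0$ such that the following holds for
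$p\ge p_0$. For each even $n$, choose a shift $\tau$, a repaired factor and a damping
parameter $\omega>0$ with $\|\cS\|_\cA\le1$. Let the shifts be bounded in $n$. Then
\[
 \liminf_{n\to\infty}\|\cS^\nu(I-\cP)\cS^\nu\|_\cA\ge1-\nu\,e^{-\alpha p/2}
 \qquad\text{for all }\nu\ge1 .
\]
\end{theorem}

\begin{proof}
Let $\alpha$ be as in Lemma~\ref{lem:shift}. We pass to a subsequence that attains the
lower limit and along which $\tau$ converges, and we define $s$ as in
Lemma~\ref{lem:limit}. The blocks $B_{J1}=L_{J1}L_{11}^T$ of $\cB$ are banded. They have
symbols $b_{J1}$ for $J=1$ and for the neighbors, and they vanish otherwise. In
particular,
\[
 b_{11}=a+s,\qquad b_{21}=\rho a+q-g\,l^* .
\]
The condition $\|\cS\|_\cA\le1$ means $\omega\cA\le2\cB$. Using~\eqref{eq:packet} with
$\theta=0$ and $a(1)=\lambda\ge1$, we get $\limsup\omega\le2(1+s)$.

Let $\ul u$ and $\ul u'$ be the vector from~\eqref{eq:packet} with $\theta=\pi$, placed
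on line 1 and on line 2, respectively. Put $\ul y=\cA^{-1}\cB\ul u$. Then
$\cS\ul y=\ul y-\omega\ul u$, and $\|\cS\|_\cA\le1$ gives
\[
 \|\cS^\nu(I-\cP)\ul y\|_\cA\ge\|\ul y\|_\cA-\nu\omega\|\ul u\|_\cA-\|\cP\ul y\|_\cA .
\]
Since $\cS$ and $\cP$ are self-adjoint in the energy inner product, we conclude
\begin{equation}\label{eq:tg}
 \|\cS^\nu(I-\cP)\cS^\nu\|_\cA=\|\cS^\nu(I-\cP)\|_\cA^2
 \ge1-2\,\frac{\nu\omega\|\ul u\|_\cA+\|\cP\ul y\|_\cA}{\|\ul y\|_\cA}.
\end{equation}
In what follows, first $n$ and then $N$ tends to infinity.

\emph{Step 1: the coarse-grid part.} The norm $\|\cP\ul y\|_\cA$ is the supremum of
$\ul v^T\cB\ul u$ over all coarse splines $v$ with $\|\ul v\|_\cA=1$. The vector
$\cB\ul u$ is supported on line 1 and its neighbors. On line $J$, it converges to the
coefficient sequence of $b_{J1}(z)u(z)$, where
$u(z)=N^{-1/2}\sum_{0\le j<N}(-z)^j$.

These lines lie in a strip of width $O(p)$ along the Dirichlet face $y_2=0$. By the
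Friedrichs inequality in this strip and the local $L^2$ stability of the B-spline
basis, the coefficients of $v$ on line $J$ have a Euclidean norm of at most $C_p$. They
represent a univariate coarse spline, whose coarse coefficients $v_J$ satisfy the same
bound. By the two-scale relation, the fine coefficients near $i_n$ are, up to a shift,
those of $2^{-p}(1+z)^{p+1}v_J(z^2)$. The coefficient sequence of $(1+z)u(z)$ has the
norm $\sqrt{2/N}$. Hence
\[
 \limsup_{n\to\infty}\|\cP\ul y\|_\cA\le C_pN^{-1/2}.
\]

\emph{Step 2: the smoother.} We have
$\|\ul y\|_\cA\ge|\ul v^T\cB\ul u|/\|\ul v\|_\cA$ for each $\ul v\ne0$. We take
$\ul v=\ul u$ and $\ul v=\ul u'$. By~\eqref{eq:packet} and~\eqref{eq:real},
$\|\ul u\|_\cA^2$ tends to $a(-1)>0$, the limits of $\|\ul u\|_\cA^2$ and
$\|\ul u'\|_\cA^2$ are at most $Cp^2\mu$, and
\[
 \liminf\frac{\|\ul y\|_\cA}{\|\ul u\|_\cA}\ge
 M:=\max\Big\{1+\frac{s}{a(-1)},\ \frac{|b_{21}(-1)|}{Cp^2\mu}\Big\}.
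\]
If $s\ge\mu e^{\alpha p}$, then
\[
 \frac{1+s}{M}\le\frac{a(-1)}{s}+a(-1)\le Cp^2e^{-\alpha p}.
\]
If $s\le\mu e^{\alpha p}$, then $s\le1$, and Lemmas~\ref{lem:factor}(a)
and~\ref{lem:shift} give $|b_{21}(-1)|\ge\mu e^{\alpha p}-Cp^2\mu$. So,
$(1+s)/M\le Cp^2e^{-\alpha p}$ holds again.

By Steps 1 and 2, the lower limit of the right-hand side of~\eqref{eq:tg} is at least
$1-C\nu p^2e^{-\alpha p}$. This gives the claim for large $p$.
\end{proof}

\begin{remark}
Both theorems are asymptotic. We have not computed $p_0$ or the required grid size, and
in our estimates the exponential factors have to overcome high powers of $p$. So, the
results do not contradict the good performance observed for small degrees
in~\cite{CDPC,TMGV}. They show that it cannot persist for all degrees in the setting
considered here.
\end{remark}

\begin{remark}
The proofs use the lexicographic ordering and the level-based pattern. We make no claim
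about threshold dropping with a fill-reducing ordering or about coarsening in the
degree, both of which are used in~\cite{TMGV}, nor about variants that add the
discarded entries to the diagonal. We also leave open whether the breakdown can be
avoided by levels of fill beyond the range of Theorem~\ref{thm:breakdown}.
\end{remark}

\begin{thebibliography}{10}

\bibitem{CDPC}
{\sc N.~Collier, L.~Dalcin, D.~Pardo, and V.~M. Calo}, {\em The cost of continuity:
performance of iterative solvers on isogeometric finite elements}, SIAM Journal on
Scientific Computing, 35 (2013), pp.~A767--A784.

\bibitem{CC}
{\sc A.~M.~A. Cortes and A.~L.~G.~A. Coutinho}, {\em Performance evaluation of block
diagonal preconditioners for divergence-conforming B-spline discretization of Stokes
equations}, arXiv:1309.5048, 2013.

\bibitem{dB}
{\sc C.~de~Boor}, {\em A Practical Guide to Splines}, revised ed., Springer, 2001.

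\bibitem{DMS}
{\sc S.~Demko, W.~F. Moss, and P.~W. Smith}, {\em Decay rates for inverses of band
matrices}, Mathematics of Computation, 43 (1984), pp.~491--499.

\bibitem{DGMSS}
{\sc M.~Donatelli, C.~Garoni, C.~Manni, S.~Serra-Capizzano, and H.~Speleers}, {\em
Symbol-based multigrid methods for Galerkin B-spline isogeometric analysis}, SIAM
Journal on Numerical Analysis, 55 (2017), pp.~31--62.

\bibitem{GKT}
{\sc K.~P.~S. Gahalaut, J.~K. Kraus, and S.~K. Tomar}, {\em Multigrid methods for
isogeometric discretization}, Computer Methods in Applied Mechanics and Engineering,
253 (2013), pp.~413--425.

\bibitem{GMRS}
{\sc T.~N.~T. Goodman, C.~A. Micchelli, G.~Rodriguez, and S.~Seatzu}, {\em On the
Cholesky factorization of the Gram matrix of locally supported functions}, BIT, 35
(1995), pp.~233--257.

\bibitem{HT}
{\sc C.~Hofreither and S.~Takacs}, {\em Robust multigrid for isogeometric analysis
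based on stable splittings of spline spaces}, SIAM Journal on Numerical Analysis, 55
(2017), pp.~2004--2024.

\bibitem{HCB}
{\sc T.~J.~R. Hughes, J.~A. Cottrell, and Y.~Bazilevs}, {\em Isogeometric analysis:
CAD, finite elements, NURBS, exact geometry and mesh refinement}, Computer Methods in
Applied Mechanics and Engineering, 194 (2005), pp.~4135--4195.

\bibitem{HP}
{\sc D.~Hysom and A.~Pothen}, {\em A scalable parallel algorithm for incomplete factor
preconditioning}, SIAM Journal on Scientific Computing, 22 (2001), pp.~2194--2215.

\bibitem{Ker}
{\sc D.~S. Kershaw}, {\em The incomplete Cholesky--conjugate gradient method for the
iterative solution of systems of linear equations}, Journal of Computational Physics,
26 (1978), pp.~43--65.

\bibitem{Man}
{\sc T.~A. Manteuffel}, {\em An incomplete factorization technique for positive
definite linear systems}, Mathematics of Computation, 34 (1980), pp.~473--497.

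\bibitem{MV}
{\sc J.~A. Meijerink and H.~A. van~der Vorst}, {\em An iterative solution method for
linear systems of which the coefficient matrix is a symmetric M-matrix}, Mathematics of
Computation, 31 (1977), pp.~148--162.

\bibitem{MST}
{\sc M.~Montardini, G.~Sangalli, and M.~Tani}, {\em Robust isogeometric preconditioners
for the Stokes system based on the Fast Diagonalization method}, Computer Methods in
Applied Mechanics and Engineering, 338 (2018), pp.~162--185.

\bibitem{Sch}
{\sc I.~J. Schoenberg}, {\em Cardinal Spline Interpolation}, SIAM, 1973.

\bibitem{Sob}
{\sc S.~L. Sobolev}, {\em On the roots of Euler polynomials}, Soviet Mathematics
Doklady, 18 (1977), pp.~935--938.

\bibitem{TMGV}
{\sc R.~Tielen, M.~M\"oller, D.~G\"oddeke, and C.~Vuik}, {\em $p$-multigrid methods and
their comparison to $h$-multigrid methods within Isogeometric Analysis}, Computer
Methods in Applied Mechanics and Engineering, 372 (2020), 113347.

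\bibitem{Wit}
{\sc G.~Wittum}, {\em On the robustness of ILU smoothing}, SIAM Journal on Scientific
and Statistical Computing, 10 (1989), pp.~699--717.

\end{thebibliography}
\end{document}
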